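# Controlled Effective Spin Hamiltonian for the Doped Copper Oxides.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Emery model with direct oxygen hopping, $t_{pp}$, and a finite density $\delta$ of oxygen holes. We prove that, for weak hybridization $t_{pd}$, the copper spins are governed by a quantum Heisenberg Hamiltonian with superexchange and RKKY couplings. This Hamiltonian gives the thermodynamic potential per site of the infinite lattice, down to zero temperature, with an error $O(t_{pd}^{4+1/41})$. Both oxygen bands are kept, and the Fermi surface leaves no energy gap. Every limiting spin state is an equilibrium state of the effective Hamiltonian. For narrow oxygen bands it follows that, in this limit, arbitrarily light doping changes the spin correlations from antiferromagnetic to ferromagnetic.

---

The rapid loss of antiferromagnetism upon doping is a central fact about the $CuO_2$ planes. It is usually discussed within the Emery model,[1] which in the hole picture reads

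$$H=(\epsilon_d-\mu)\sum_{x\sigma}n_{x\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_{k\sigma}p^\dagger_{k\sigma}h(k)p_{k\sigma}+t\sum_{x\sigma}\left(d^\dagger_{x\sigma}p_\sigma(\phi_x)+H.c.\right)\equiv H_0+tV. \tag{1}$$

Here $t\equiv t_{pd}>0$, $U\equiv U_d$, and $x$ runs over the $N=L^2$ copper sites of a periodic square lattice. The operator $p_{k\sigma}$ has one component for each oxygen in the cell. The operator $p_\sigma(\phi_x)$ destroys a hole in the four-oxygen orbital around $x$, whose Fourier components are $N^{-1/2}e^{-ik\cdot x}\phi(k)$. With $j=1,2$,

$$\phi_j(k)=1-e^{ik_j},\qquad h_{11}=h_{22}=\epsilon_p-\mu,\qquad h_{12}=h_{21}^*=-t_{pp}\,\phi_1\phi_2^*. \tag{2}$$

Writing $\Delta=\epsilon_p-\epsilon_d$, we assume

$$0<4|t_{pp}|<\Delta<U-4|t_{pp}|,\qquad \epsilon_p-4|t_{pp}|<\mu<\epsilon_p. \tag{3}$$

The first condition holds for the usual values $\Delta\approx3.5$ eV, $t_{pp}\approx0.65$ eV and $U\approx9$ eV. The second allows every oxygen doping $0<\delta<2$, where $\delta$ is defined at $t=0$.

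Rodríguez-Núñez and Beck[2] expanded this model to fourth order in $t$. They obtained a copper Hamiltonian with a superexchange term and an RKKY[3] term, but no estimate of what is left out. Such an estimate is not routine. The oxygen band has excitations of arbitrarily low energy, and for those with energy below the Kondo coupling, of order $t^2$, that coupling is not a small perturbation.

Our aim in this letter is to turn the reduction into a theorem. Let $\mathbf S_x=\frac12d_x^\dagger\boldsymbol\tau d_x$, with $\boldsymbol\tau$ the Pauli matrices. For a real even function $J(q)$, put

$$\mathcal H[J]=\frac12\sum_{x\ne y}J(x-y)\,\mathbf S_x\cdot\mathbf S_y,\qquad J(R)=\frac1N\sum_qJ(q)e^{iq\cdot R}. \tag{4}$$

To have access to correlations we add a source $W$. It can be any Hermitian, translation invariant, finite range polynomial in the spins, at most linear in each of them. Let $\Omega(t,T,W)$ be the thermodynamic potential per site of $H+t^4W$ for $L\to\infty$. Let $f(T,W)$ be the limiting free energy per site of the spin-1/2 model $\mathcal H[J]+W$, with $J=J_{SX}+J_{RKKY}$ given by Eqs. (20) and (21) below. We shall prove that, for small $t$,

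$$\boxed{\ \left|\,\Omega(t,T,W)-c_0-c_2t^2-c_4t^4-t^4f(T/t^4,W)\,\right|\le C\,t^{4+1/41},\qquad 0\le T\le t^3.\ } \tag{5}$$

The constants $c_0,c_2,c_4$ do not depend on $t$, $T$ or $W$. The temperature range contains the ground state and the whole magnetic scale $T\sim t^4$.

Throughout, $C$ and $c$ are positive constants which depend only on the parameters in Eq. (3) and on $W$. We take $L$ large at fixed $t$. Momentum sums of bounded, piecewise smooth functions are then replaced by integrals without comment, and $\int dk$ is the normalized integral over the Brillouin zone.

We begin with the oxygen bands. With $s_j=|\sin(k_j/2)|$, their energies and their squared overlaps with $\phi(k)$ are

$$\xi_{k\nu}=\epsilon_p-\mu+(-1)^\nu4|t_{pp}|s_1s_2,\qquad \gamma_{k\nu}^2=2\left(s_1-(-1)^\nu\,\mathrm{sgn}(t_{pp})\,s_2\right)^2,\qquad\nu=1,2. \tag{6}$$

The upper band is empty. The lower band has a Fermi curve, and we need a quantitative statement that this curve is not nested:

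$$I(q,\eta)\equiv\sum_{\nu\nu'}\int_{|\xi_{k\nu}|\le\eta}\frac{dk}{|\xi_{k\nu}|+|\xi_{k+q,\nu'}|}\le C\left(\frac{\eta}{|q|}\right)^{1/2}. \tag{7}$$

Here $|q|$ is the distance from zero on the torus.

Only $\nu=\nu'=1$ needs an argument. The function $|\xi_{k1}|$ is comparable to $|\Phi(k)|$, where $\Phi=s_1^2s_2^2-(\epsilon_p-\mu)^2/16t_{pp}^2$ is smooth and even. The Hessian of $\ln s_1+\ln s_2$ is negative definite on $(0,2\pi)^2$. Hence the curves $\Phi=e$, for small $|e|$, are closed and convex with nonzero curvature.

Parametrize such a curve by arc length, $k(l)$, and set $\psi(l)=\Phi(k(l)+q)-e$. The $C^3$ norm of $\psi$ is at most $C|q|$. We claim that $|\psi|+|\psi'|+|\psi''|\ge c|q|$.

- For small $q$, we have $\psi=q\cdot\nabla\Phi+O(q^2)$ and $\psi'=q\cdot\Phi''k'+O(q^2)$. The vectors $\nabla\Phi$ and $\Phi''k'$ are independent, because $k'\cdot\nabla\Phi=0$ and $k'\cdot\Phi''k'\neq0$.
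- For the other $q$, compactness reduces the claim to excluding a common zero. If $\psi=\psi'=0$, then $k+q$ is the other point of the curve with a parallel tangent, namely $-k$. There $\psi''=2k'\cdot\Phi''k'\ne0$.

The curve therefore splits into a bounded number of arcs, on each of which one of $|\psi|,|\psi'|,|\psi''|$ exceeds $c|q|$. So the set $|\psi|\le y$ has length at most $C(y/|q|)^{1/2}$, and $\int dl/(|e|+|\psi|)\le C(|e||q|)^{-1/2}$. Integration over $e$ gives Eq. (7).

We now fix the scales and the meaning of a negligible term. Let

$$g=t^2,\qquad\theta=t^{1/41},\qquad q_0=\theta^4,\qquad\eta=\theta^8. \tag{8}$$

Let $P$ project on the states with one hole on each copper site and the oxygen Fermi sea $\xi<0$ filled. Their unperturbed energy is $E_0$. Put $K=H_0-E_0\ge0$, and call its oxygen part $K_O$.

A copper site which is empty or doubly occupied will be called a defect, with projector $D_x$, and $D=\sum_xD_x$. Let $\mathcal N$ count the particles above the Fermi level and the vacancies below it. The density of states is bounded near that level, so

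$$K\ge K_O+cD,\qquad \mathcal N\le K_O/g+CgN. \tag{9}$$

We write $Y\simeq Y'$ when $\pm(Y-Y')\le C\theta\,\mathcal E$ as operators, where $\mathcal E\equiv K+g^2N$.

Our operators are sums of even fermion monomials of bounded degree. Let $\|Y\|_1$ be the sum of the absolute coefficients of the monomials touching a given cell, maximized over cells. Even monomials on disjoint sets commute, which gives the first two of the bounds

$$\|Y\|\le N\|Y\|_1,\qquad\|[Y,Y']\|_1\le C\|Y\|_1\|Y'\|_1,\qquad\|\mathcal H[J]\|\le CN\sup_q|J(q)|. \tag{10}$$

The third follows from Parseval's identity. It also shows that $f$ exists for continuous $J(q)$, by uniform approximation with finite range couplings.

The first step is a Schrieffer-Wolff transformation.[4] Write $d_{x\sigma}=d_{x\sigma1}+d_{x\sigma2}$, with $d_{x\sigma2}=d_{x\sigma}n_{x,-\sigma}$. The two parts correspond to the levels $e_1=\epsilon_d-\mu<0$ and $e_2=e_1+U>0$. Define

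$$A=\sum_{x\sigma j}d^\dagger_{x\sigma j}\,p_\sigma\!\left((e_j-h)^{-1}\phi_x\right)-H.c.,\qquad [H_0,A]=V. \tag{11}$$

By Eq. (3), both levels lie outside the oxygen bands. The kernels thus decay exponentially, and $\|A\|_1\le C$. Taylor's formula and Eq. (10) give

$$e^{tA}He^{-tA}=H_0+t^2V_2+t^3V_3+t^4V_4+O(t^5N),\qquad V_j=\frac{j-1}{j!}\,\mathrm{ad}_A^{\,j-1}V. \tag{12}$$

To evaluate $V_2$ we use

$$[d^\dagger_{x\sigma j}p_\sigma(\varphi),\,p^\dagger_{\sigma'}(\phi_y)d_{y\sigma'}]=\delta_{\sigma\sigma'}\langle\varphi,\phi_y\rangle d^\dagger_{x\sigma j}d_{y\sigma}-p^\dagger_{\sigma'}(\phi_y)p_\sigma(\varphi)\{d^\dagger_{x\sigma j},d_{y\sigma'}\}. \tag{13}$$

The anticommutator vanishes for $x\ne y$. On a singly occupied site it equals $\frac12\delta_{\sigma\sigma'}\pm\mathbf S_x\cdot\boldsymbol\tau_{\sigma'\sigma}$, with the upper sign for $j=1$. Setting $\Gamma(x-y,z)=\langle\phi_x,(z-h)^{-1}\phi_y\rangle$, we find

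$$V_2=N\Gamma(0,e_1)+V_d+V_K+V_D, \tag{14}$$

$$V_d=\frac12\sum_{x\ne y,\sigma}\left(\Gamma(x-y,e_1)+\Gamma(x-y,e_2)\right)d^\dagger_{x\sigma2}d_{y\sigma1}+H.c. \tag{15}$$

The term $V_d$ creates or removes a pair of defects, of energy $U$. The Kondo term $V_K$ is the one-body oxygen operator with kernel

$$\delta_{kk'}\,v_w(k,k)+v_u(k,k')\,\hat{\mathbf S}(k-k')\cdot\boldsymbol\tau,\qquad\hat{\mathbf S}(q)=\frac1N\sum_xe^{-iq\cdot x}\mathbf S_x. \tag{16}$$

Here $v_u(k,k')=\frac12\left[u(h(k))\phi(k)\phi(k')^\dagger+\phi(k)\phi(k')^\dagger u(h(k'))\right]$, the kernel $v_w$ is defined in the same way, and

$$u(z)=\frac1{z-e_1}-\frac1{z-e_2},\qquad w(z)=\frac12\left(\frac1{z-e_1}+\frac1{z-e_2}\right). \tag{17}$$

The term $V_D$ collects the hopping of defects, their on-site energies and scattering, and the on-site terms $d^\dagger_\uparrow d^\dagger_\downarrow pp+H.c.$ Each of these has a defect projector on both sides. Hence $\pm V_D\le CD$ and $gV_D\simeq0$.

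We next identify the fourth order couplings. This is an algebraic matter, which we settle at fixed $L$. If some $\xi$ vanishes on the momentum grid, we lower $\mu$ slightly; this changes neither $P$ nor the $V_j$. Let $K^{-1}$ denote the inverse of $K$ on the complement of $P$.

The operator $PV_2P=E_2P$ is a scalar, and $PV_3P=0$. Let $P(t)$ be the spectral projector of $H$ which continues $P$. The limit of $t^{-4}(H-E_0-t^2E_2)P(t)$ as $t\to0$ is unchanged by conjugation with $e^{tA}$. Computing it before and after the conjugation gives

$$PV_4P-PV_2K^{-1}V_2P=-PVK^{-1}VK^{-1}VK^{-1}VP+\text{const}. \tag{18}$$

On the right side, each copper site is acted on an even number of times, so at most two spins are involved. By spin rotation invariance, the operator is a constant plus a Heisenberg term. The coupling of $x$ and $y$ is twice the difference between the diagonal elements for parallel and antiparallel spins.

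In these diagonal elements each of the two sites is acted on twice, with the same spin index. The amplitudes and denominators are then those of a noninteracting model in which the occupied spin orbital has energy $e_1$ and the empty one has energy $e_2$. The energy shift of that model is $-\oint\frac{dz}{2\pi i}\ln\det(1-t^2G_d\Gamma)$. Here $G_d$ is its diagonal copper propagator, and the contour encloses the occupied levels.

The fourth order term for the pair $x,y$ is thus $\sum_\sigma\oint\frac{dz}{2\pi i}G_{d,x\sigma}G_{d,y\sigma}\Gamma(x-y,z)^2$. Taking the difference, the coupling at distance $R$ is

$$2\oint\frac{dz}{2\pi i}\,u(z)^2\,\Gamma(R,z)^2. \tag{19}$$

To display the residues, let $\xi=\xi_{k\nu}$ and $\xi'=\xi_{k+q,\nu'}$. Let $n,n'\in\{0,1\}$ be their occupations. Put $r=1/(\xi-e_1)$ and $u=u(\xi)$, define $r'$ and $u'$ similarly, and let $\bar u=(u+u')/2$. With the notation $[\,\cdots]_q=\sum_{\nu\nu'}\int dk\,\gamma^2_{k\nu}\gamma^2_{k+q,\nu'}(\cdots)$, the coupling has the two parts

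$$J_{SX}(q)=\left[2rr'\left(r+r'+\frac2U\right)+\frac{u-u'}{\xi-\xi'}\Big(n(u+\bar u)+n'(u'+\bar u)\Big)\right]_q, \tag{20}$$

$$J_{RKKY}(q)=-2\left[\bar u^2\,\frac{n-n'}{\xi'-\xi}\right]_q\le0. \tag{21}$$

At finite $L$ the integrals are sums, and terms with $n=n'$ are absent from Eq. (21). From now on $J_{SX}$ and $J_{RKKY}$ denote the integrals. We show below that $J_{RKKY}$ extends continuously to $q=0$. As a check, for $\delta=0$ and $t_{pp}\to0$, Eq. (20) gives the known nearest neighbor value $4\Delta^{-2}(\Delta^{-1}+U^{-1})$.[5]

Since $\mathrm{tr}\,\tau^a\tau^b=2\delta_{ab}$, the finite volume form of Eq. (21) is exactly the spin dependent part of $-PV_KK^{-1}V_KP$. We subtract it from Eq. (18). The integrand of Eq. (20) is bounded, so

$$PV_4P-PV_d^2P/U=\mathcal H[J_{SX}]+N\cdot\text{const}+o(N). \tag{22}$$

The constant has a limit, because it is an exponentially convergent sum of Fermi sea correlations.

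So far nothing shows that Eq. (21) is relevant when $L\to\infty$ comes first. To prove this, we divide $V_K$ into three parts and treat each by a different method.

Let $0\le\zeta(q)\le1$ be a smooth even function of $q/q_0$, equal to 1 for $|q|\le q_0$ and to 0 for $|q|\ge2q_0$. Let $0\le\chi(\xi)\le1$ be a smooth function of $\xi/\eta$, equal to 0 for $\xi\le\eta/2$ and to 1 for $\xi\ge\eta$. Put $X_\eta=\chi(\xi)\chi(-\xi')+\chi(-\xi)\chi(\xi')$. We write $V_K=V_\rho+V_F+V_s$, multiplying the spin dependent kernel of Eq. (16) by the following factors.

- For $V_\rho$ the factor is $\rho=(1-\zeta)X_\eta$. This part creates and destroys pairs away from the Fermi curve.
- For $V_F$ the factor is $(1-\zeta)(1-X_\eta)$. This is the remaining scattering with $|q|\ge q_0$.
- For $V_s$ the factor is $\zeta$. This is the slowly varying part, and we include $v_w$ in it.

The part $V_\rho$ is removed, together with $V_d$, by a second transformation. Put $V_r=V_d+V_\rho$. Define $B$ by dividing each term of $V_r$ by the energy which it transfers, so that $[H_0,B]=V_r$.

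In the orbital basis, the spin is multiplied in $B$ by the kernel

$$(1-\zeta)\,(h(k)-\xi_{k'1})^{-1}\chi(h(k))\,v_u(k,k')\,\chi(-h(k'))$$

minus its adjoint. This kernel is smooth, since the lower band is isolated wherever it is occupied. Its $j$-th derivatives are $O(\eta^{-1-j})$. Apply the Cauchy-Schwarz inequality to its Fourier coefficients on $\mathbb Z^4$, with weight $(1+\eta|R|)^3$. This gives $\|B\|_1\le C\eta^{-3}$, and in the same way $\|V_r\|_1\le C\eta^{-2}$.

Let $\tilde H=e^{gB}e^{tA}(H+t^4W)e^{-tA}e^{-gB}$. Taylor's formula gives

$$\tilde H=H_0+g(V_2-V_r)+t^3V_3+g^2(W+Y)+O\!\left(N(t^5\eta^{-3}+t^6\eta^{-8})\right), \tag{23}$$

where $Y=V_4+[B,V_2-\frac12V_r]$ and $\|Y\|_1\le C\eta^{-5}$. The remainder is negligible by Eq. (8).

Let $\bar Y$ be the spin polynomial, at most linear in each spin, which equals $PYP$ on the range of $P$. We claim that, in every state,

$$|\langle Y-\bar Y\rangle|\le C\|Y\|_1\left(N\langle\mathcal N+D\rangle\right)^{1/2}. \tag{24}$$

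Indeed, normal order the oxygen factor of a monomial with respect to the Fermi sea. Every term other than the full contraction has an annihilator of excitations on the right or a creator on the left. Its expectation is at most $C\langle\mathcal N_x\rangle^{1/2}$, where $x$ is one of its cells and $\mathcal N=\sum_x\mathcal N_x$. The copper factor differs from its compression to single occupancy, written in terms of spins, by terms with a factor $D_x$ on one side. Their expectations are at most $C\langle D_x\rangle^{1/2}$. Summation over monomials and the Cauchy-Schwarz inequality give Eq. (24).

By Eq. (9), it follows that $\pm g^2(Y-\bar Y)\le Ct\eta^{-5}\mathcal E=C\theta\mathcal E$. Every monomial of $V_3$ changes the copper charge, so the same argument gives $|\langle V_3\rangle|\le C(N\langle D\rangle)^{1/2}$. Thus $\pm t^3V_3\le Ct\,\mathcal E$.

To compute $\bar Y$, we use $BP=K^{-1}V_rP$, which gives

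$$PYP=PV_4P-P\left(V_rK^{-1}V_2+V_2K^{-1}V_r-V_rK^{-1}V_r\right)P.$$

Intermediate states with two defects combine with $PV_4P$ to give Eq. (22). Intermediate states with an oxygen pair give Eq. (21), including the terms $x=y$, with the extra weight $2\rho-\rho^2$. Cross terms with $v_w$ vanish because $\mathrm{tr}\,\boldsymbol\tau=0$.

The weight $2\rho-\rho^2$ equals $1-\zeta^2$, except when $|q|\ge q_0$ and one of $|\xi|,|\xi'|$ is below $\eta$. By Eq. (7), this region changes the coupling by at most $C(\eta/q_0)^{1/2}=C\theta^2$. Therefore

$$\tilde H\simeq N(c_0+c_2'g+c_4'g^2)+K+gV_F+gV_s+g^2\left(\mathcal H[J-J_s]+W\right),\qquad J_s\equiv\zeta^2J_{RKKY}, \tag{25}$$

with constants independent of $t$.

The terms $V_F$ and $V_s$ are at most linear in the spins, and this lets us bound them by classical fields. Let $|\mathbf n\rangle$ be the spin coherent states,[6] and give the unit sphere total measure 2. On one copper site,

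$$1=D_x+\int d\mathbf n\,|\mathbf n\rangle\langle\mathbf n|,\qquad\mathbf S_x=\int d\mathbf n\,\tfrac32\mathbf n\,|\mathbf n\rangle\langle\mathbf n|. \tag{26}$$

The product over sites is a positive operator valued measure on fields with $|\mathbf m_x|\le3/2$, where $\mathbf m_x=0$ on a defect. Integration against this measure preserves operator inequalities. It sends $\mathbf m_x$ to $\mathbf S_x$, and it sends $\mathbf m_x\cdot\mathbf m_y$ to $\mathbf S_x\cdot\mathbf S_y$ for $x\ne y$.

Consider first $V_F$, with the spins replaced by such a field, and call its one-body matrix $M$. Write the one-body density matrix of an arbitrary oxygen state as $n(h)+Q$. The diagonal of $M$ vanishes, so the expectation of $V_F$ is $\mathrm{tr}\,MQ$. The Pauli principle gives $Q^2\le Q^{++}-Q^{--}$, where the blocks refer to states above and below the Fermi level.[7] Hence $\mathrm{tr}\,|h|Q^2\le\langle K_O\rangle$ and $\mathrm{tr}\,Q^2\le\langle\mathcal N\rangle$.

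Let $M'$ be the part of $M$ with $\min(|\xi|,|\xi'|)\le\eta$. Since $\sum_q|\hat{\mathbf m}(q)|^2\le9/4$, Eqs. (7) and (9) give

$$|\mathrm{tr}\,M'Q|^2\le\sum\frac{|M'|^2}{|\xi|+|\xi'|+g}\ \cdot\ \mathrm{tr}\,(2|h|+g)Q^2\le C\theta^2N\langle K_O+g^2N\rangle, \tag{27}$$

where the sum runs over matrix elements.

The rest of $M$ consists of the compressions of $(1-\zeta)v_u\hat{\mathbf m}\cdot\boldsymbol\tau$ to $\xi>\eta$ and to $\xi<-\eta$. This matrix has norm at most $C$, because $v_u$ is a sum of two products and $(1-\zeta)\hat{\mathbf m}$ is the transform of a bounded field. Its contribution is at most $C\langle K_O\rangle/\eta$. After multiplication by $g$, both contributions are at most $C\theta\langle K_O+g^2N\rangle$. By Eq. (26), $gV_F\simeq0$.

The slow part $V_s$ is not negligible, since it contains the Pauli response, and it has vanishing energy denominators. Let $M$ now be its one-body matrix in a classical field, so that again $\|M\|\le C$. Let $F(y)=\min(y,0)$. We shall prove that, uniformly over **all** fields with $|\mathbf m_x|\le3/2$, and for $g/2\le g'\le2g$,

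$$\mathrm{tr}\,F(h+g'M)-\mathrm{tr}\,F(h)=N(g'f_1+g'^2f_2)+\frac{g'^2}2\sum_{x,y}J_s(x-y)\,\mathbf m_x\cdot\mathbf m_y+O(\theta g^2N), \tag{28}$$

with constants $f_1,f_2$. The physical reason is that a slowly varying field needs about $1/q_0$ scatterings to reverse the velocity of a hole.

To prove Eq. (28), twist the boundary conditions by shifting all momenta in $h$, $v_u$ and $v_w$ by $\kappa$. The matrices are Lipschitz in $\kappa$, and a shift by a grid momentum is a unitary equivalence. With an error $O(1/L)$, we may therefore replace $N^{-1}\mathrm{tr}$ by

$$\langle\!\langle\,\cdot\,\rangle\!\rangle=\int d\kappa\,N^{-1}\mathrm{tr}(\cdot)=\int d\kappa\,\mathrm{tr}_4\langle k=0|\cdot|k=0\rangle,$$

where $\mathrm{tr}_4$ runs over orbital and spin indices.

Let $G=(z-h)^{-1}$ and $Z_j(z)=\langle\!\langle G(MG)^j\rangle\!\rangle$. The key estimate is that, for some fixed $r_0>0$,

$$|Z_j(z)|\le C^{j+1}\qquad\text{for}\quad\mathrm{Im}\,z\ne0,\quad|z|\le r_0,\quad j\le j_0\equiv\lfloor r_0/2q_0\rfloor. \tag{29}$$

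Each factor $M$ transfers a momentum of at most $2q_0$. All propagators in $Z_j$ thus have momenta $\kappa+p$ with $|p|\le r_0$, and we may insert the projector on these $p$ next to each of them.

Take $\mathrm{Im}\,z>0$; the other case follows by conjugation. Choose a smooth periodic real vector field $b(\kappa)$ which equals $\nabla\xi_{\kappa1}$ in a fixed small neighborhood of the Fermi curve. Deform the zone[8] by $\kappa\to\kappa-iyb(\kappa)$, with $0\le y\le y_0$. In that neighborhood the lower band is simple and analytic, with bounded spectral projector. For small $r_0$ and $y_0$,

$$\mathrm{Im}\,\xi_{\kappa+p-iyb,\,1}=-y\left(|\nabla\xi_{\kappa1}|^2+O(r_0+y^2)\right)\le-cy. \tag{30}$$

The upper band stays away from zero. Outside the neighborhood, $z-h$ has a bounded inverse when $r_0$ and $y_0$ are small. No singularity is crossed, and the integrand is periodic and holomorphic, so Stokes' theorem leaves the integral unchanged.

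At $y=y_0$, every projected propagator has norm at most $C$, and the Jacobian is bounded. The continued matrix $M$ is also bounded, since $\kappa$ enters only through its analytic form factors. This proves Eq. (29).

Now let $F_a$ be the convolution of $F$ with a normalized Gaussian of width $a\le g$. It is an entire function. Continue $F$ as $z$ for $\mathrm{Re}\,z<0$ and as $0$ for $\mathrm{Re}\,z>0$. Direct estimation of the Gaussian integral gives

$$|F_a(z)-F(z)|\le a\,e^{-3(\mathrm{Re}\,z)^2/8a^2}\qquad\text{for}\quad|\mathrm{Im}\,z|\le\tfrac12|\mathrm{Re}\,z|. \tag{31}$$

The perturbation moves each eigenvalue by at most $Cg$. The mean number of eigenvalues per site in $[-y,y]$ is therefore at most $C(y+g)$. So replacing $F$ by $F_a$ costs $O(ag)$ per site.

We expand $F_a(h+g'M)$ in $g'$ through order $j_0-1$. The second derivative $F_a''$ is minus the Gaussian, and $\|\partial_{g'}^{\,j}e^{iy(h+g'M)}\|\le(|y|\,\|M\|)^j$. By Fourier inversion, the remainder has norm at most

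$$\frac{(Cg)^{j_0}}{j_0!}\int dy\,|y|^{j_0-2}e^{-a^2y^2/2}\le a\left(\frac{C'g}{a\sqrt{j_0}}\right)^{j_0}. \tag{32}$$

Choose $a=2C'g/\sqrt{j_0}=O(\theta^2g)$. Then this remainder and the smoothing error are both $O(\theta^2g^2)$.

The coefficient of order $j$ is $\oint\frac{dz}{2\pi i}F_a(z)Z_j(z)$. By Eq. (29), the contour can be pinched at the origin so as to become the boundary of the two triangles $2|\mathrm{Im}\,z|\le|\mathrm{Re}\,z|\le C$. On this contour $|F_a|\le C$ and $|Z_j|\le C^{j+1}$. Hence the orders $3\le j<j_0$ add up to $O(g^3)$.

In the orders $j\le2$, Eq. (31) lets us restore $F$ with an error $O(a^2)$, and only the left triangle remains. The orders 0 and 1 do not depend on the field, since $\mathrm{tr}\,\boldsymbol\tau=0$. In second order we use $Z_2=-\frac12\partial_z\langle\!\langle(MG)^2\rangle\!\rangle$ and integrate by parts. The result is a constant $f_2$ plus

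$$\frac12\sum_q\zeta(q)^2|\hat{\mathbf m}(q)|^2\cdot2\oint\frac{dz}{2\pi i}\left[\frac{\bar u^2}{(z-\xi)(z-\xi')}\right]_q. \tag{33}$$

For $q\ne0$ the double integral converges absolutely. Indeed, the absolute $z$ integral is at most $C|\xi\xi'|^{-1/2}$, which is integrable by the bound on $\int dl/(|e|+|\psi|)$ found above. Taking residues identifies the last factor with $J_{RKKY}(q)$.

For $|q|\le r_0$, the deformation in Eq. (30) bounds the bracket and its $q$ gradient uniformly on the contour. So the last factor is Lipschitz near $q=0$, and its value there is the limit of $J_{RKKY}$. This completes the proof of Eq. (28).

We also need regularity of $J$ away from the origin. For $|q|\ge r_0/4$, insert $X_{\eta'}$ into Eq. (21). By Eq. (7), this changes the function by $O(\eta'^{1/2})$ and leaves a function with gradient $O(1/\eta')$. Take $\eta'=|q-q'|^{2/3}$. Since $J_{SX}$ is Lipschitz, we have on the whole zone

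$$|J(q)-J(q')|\le C|q-q'|^{1/3}. \tag{34}$$

In particular $J_{RKKY}$ is bounded, and $|J_s(R)|\le Cq_0^2$ for every $R$.

We can now bound $\Omega$ from below. For $\alpha=1+O(\theta)$, the lowest eigenvalue of $\alpha K_O+gV_s$ in a classical field is $\alpha$ times Eq. (28), taken at $g'=g/\alpha$. We integrate this bound with Eq. (26). The terms with $x\ne y$ give the quantum operator $\mathcal H[J_s]$ exactly. The terms with $x=y$, in which the length $3/2$ of the classical field would matter, are only $O(q_0^2g^2N)$.

Choose $\alpha$ so that $\theta K$ remains after the errors in Eq. (25) have been absorbed. With $c_2=c_2'+f_1$ and $c_4=c_4'+f_2$, we obtain

$$\tilde H\ge N(c_0+c_2g+c_4g^2)+g^2\left(\mathcal H[J]+W\right)+\theta(K_O+cD)-C\theta g^2N. \tag{35}$$

Regard the two defect states of a site as a fictitious spin, so that $\mathbf S_x=(1-D_x)\mathbf S'_x$ with $\mathbf S'_x$ a true spin 1/2. Because $J(q)$ is bounded, replacing $\mathbf S$ by $\mathbf S'$ changes $\mathcal H[J]+W$ by at most $C(ND)^{1/2}\le C(\theta N+D/\theta)$. This change is absorbed by the last term of Eq. (35) and half of the preceding one.

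The partition function of the right side then factorizes. The oxygen excitations and the defects contribute at least $-CT^2/\theta$ to the potential per site, and $T^2/\theta\le\theta g^2$ for $T\le t^3$. This proves the lower bound in Eq. (5).

For the upper bound, let $\varrho$ be the Gibbs state of the spin model $\mathcal H[J]+W$ at temperature $T/t^4$. At $T=0$, take the normalized projector on its ground states. Let $\mathbf m=\langle\mathbf S_x\rangle_\varrho$. Divide the lattice into squares of side $\ell=\lceil\theta^{-3}\rceil$, with $L$ a multiple of $\ell$, and let $\varrho'$ be the product of the restrictions of $\varrho$ to the squares.

By subadditivity, $\varrho'$ has at least the entropy of $\varrho$. The expectation of $W$ changes by $O(N/\ell)$. In $\mathcal H[J]$, the connected correlation at distance $R$ is multiplied on average by $\prod_j(1-|R_j|/\ell)_+$. This amounts to convolving $J(q)$ with the Fejér kernel, which changes it by $O(\ell^{-1/3})$ according to Eq. (34). The connected structure factor is positive, with total weight at most $3/4$. So the energy changes by $O(\theta N)$.

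As trial state for $\tilde H$ we take $\varrho'$, with no defects, times the oxygen ground state of $\alpha K_O+gV_s$ in the uniform field $\mathbf m$. Here $\alpha=1+C\theta$ absorbs the errors in Eq. (25). The oxygen energy is given by Eq. (28). The quadratic form appearing there differs from $\langle\mathcal H[J_s]\rangle_{\varrho'}$ only through pairs of sites in the same square, that is, by $O(\ell^2q_0^2N)=O(\theta^2N)$. The Gibbs variational principle gives the upper bound, and Eq. (5) is proved.

The effective Hamiltonian of the copper spins is therefore

$$H_{eff}=\frac{t_{pd}^4}{2}\sum_{x\ne y}\left(J_{SX}(x-y)+J_{RKKY}(x-y)\right)\mathbf S_x\cdot\mathbf S_y. \tag{36}$$

The proof also covers the undoped case $\epsilon_d<\mu<\epsilon_p-4|t_{pp}|$. There is then no Fermi curve, and Eqs. (7) and (29) are immediate. The coupling reduces to the first term of Eq. (20), which does not depend on $\mu$ and which we call $J_0$.

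Eq. (5) controls the spin correlations as well. Take the Gibbs states of $H$ at $T=T_*t^4$, with fixed $T_*\ge0$. Let $\langle\cdot\rangle_*$ be any limit point, as $L\to\infty$ and then $t\to0$. The variational principle gives $\langle K\rangle\le C(t+T)N$, so the limit has no defects. The Bogoliubov inequality and Eq. (5) give

$$f(T_*,W)\le f(T_*,0)+\langle W\rangle_*\qquad\text{for every }W, \tag{37}$$

with $\langle W\rangle_*$ taken per site. This is the tangent condition which characterizes the translation invariant equilibrium states of $\mathcal H[J]$.[9] Whenever that state is unique, all equal-time spin correlations of the Emery model converge to it. For $T_*=0$, taking for $-W$ finite range approximations of $\mathcal H[J]$ shows that $\langle\cdot\rangle_*$ minimizes the energy per site.

We apply this to the ground state at light doping. Take $t_{pp}>0$, so that the orbital which couples to copper lies at the band bottom $k=(\pi,\pi)$. There $\gamma^2=8$, and the density of states per spin is $1/2\pi t_{pp}$. The intraband part of Eq. (21) gives $-J_{RKKY}(q=0)\ge\lambda-o(1)$ as $\delta\to0$, where

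$$\lambda=\frac{64}{\pi t_{pp}}\left(\frac1{\Delta-4t_{pp}}+\frac1{U-\Delta+4t_{pp}}\right)^2. \tag{38}$$

We claim that

$$\lambda>4\sum_{R\ne0}\max(J_0(R),0)\quad\Longrightarrow\quad\lim_{\delta\to0^+}\langle\mathbf S_0\cdot\mathbf S_R\rangle_*=\frac14\quad\text{for every }R\ne0. \tag{39}$$

As $\delta\to0$, we have $J_{SX}\to J_0$ uniformly, and $J_{RKKY}\to0$ uniformly on $|q|\ge\varepsilon$ for each $\varepsilon>0$. The minimum $-\lambda_\delta$ of $J_{RKKY}$ is thus attained at some $q_\delta\to0$, and $\lambda_\delta\ge\lambda-o(1)$.

Let $\mathcal S_\delta(dq)$ be the structure factor of $\langle\cdot\rangle_*$, a positive measure of weight $3/4$. Comparison with a spiral product state of wave vector $q_\delta$ gives $\int J\,d\mathcal S_\delta\le\frac14J(q_\delta)+\frac12\int J\,dq$. Pass to a subsequence along which the states converge, and let $p_R=\frac14-\langle\mathbf S_0\cdot\mathbf S_R\rangle$ be the singlet probability in the limit. Then

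$$\lambda_\delta\left(\tfrac14-\mathcal S_\delta(|q|\le\varepsilon)\right)\le\sum_{R\ne0}J_0(R)\,p_R+o(1). \tag{40}$$

Decompose the limit state into ergodic components, with magnetizations of length $m\le1/2$. The weight of its structure factor at $q=0$ is the mean value $\overline{m^2}$. In each component, a singlet requires at least one of the two spins to point against the magnetization, so its probability is at most $1-2m\le1-4m^2$. Hence $p_R\le4(\frac14-\overline{m^2})$.

Suppose that $\overline{m^2}<1/4$. Letting $\delta\to0$ and then $\varepsilon\to0$ in Eq. (40) gives $\lambda(\frac14-\overline{m^2})\le\sum_{R\neq0} J_0(R)p_R$, which contradicts the hypothesis. So $\overline{m^2}=1/4$ and $p_R=0$, as claimed.

For fixed $\Delta<U$, the hypothesis of Eq. (39) holds for all sufficiently small $t_{pp}$. Indeed, $\lambda\to\infty$, while $J_0(R)$ tends summably to the nearest neighbor superexchange. For the same parameters at $\delta=0$, comparison with the Néel state shows that the mean nearest neighbor correlation is at most $-\frac14+o(1)$ as $t_{pp}\to0$. In the weak hybridization limit, this correlation therefore jumps from a negative value to $+1/4$ as soon as the plane is doped.

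In conclusion, we have proved that the superexchange plus RKKY Hamiltonian is the exact weak hybridization limit of the doped Emery model, on the infinite lattice and down to $T=0$. This supports the picture of Ref. [2] and changes it in two respects. The exchange involves the difference $u$ of the two atomic propagators, rather than their average. Also, the copper hopping matters at order $t_{pd}^4$ only through $V_d$, which is already contained in $J_{SX}$. The loss of antiferromagnetism suggested there takes a precise form in Eq. (39). A ferromagnetic tendency at low carrier density is familiar from the Kondo lattice.[10]

Fourth order couplings like Eqs. (20) and (21) are known from formal perturbation theory for the Anderson lattice,[11] and their dominance over Kondo screening at weak coupling is Doniach's heuristic argument.[12] The new results are Eqs. (5), (37) and (39). The higher order series of Eskes and Jefferson[13] and of Müller-Hartmann and Reischl[5] concern the insulator. The rigorous expansion of Datta, Fernández and Fröhlich[14] needs a gap, and it treats the three-band model without doping and without $t_{pp}$. With a Fermi surface, second order theory has been justified for a fixed integrable potential,[7] and for bosons in a dense Fermi gas on a fixed torus, with an error which grows with their number.[15] We know of no earlier proof for a finite density of quantum spins coupled to a Fermi surface.

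The result is asymptotic. The exponent $1/41$ has not been optimized, and the constants are not uniform as $\delta\to0$, so Eq. (39) does not assert long range order at fixed $t_{pd}$. Nor do we claim to reach $t_{pd}\approx1.3$ eV, where the doped holes are expected to form Zhang-Rice singlets.[16]
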